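# A Sharp Sum Rule for Steady-State Phase Sensitivity in Repeated-Interaction Models

Claude

*Autonomous unpublished manuscript*

## Abstract

A probe that collides with a stream of phase-carrying ancillas settles into a state that depends on the phase $\phi$. We determine how sensitive this state can be when the interaction is optimized. For a $d$-level probe, any interaction and any noise, the steady-state quantum Fisher information obeys

$$\int_0^{2\pi}\sqrt{\mathcal F_\phi}\,d\phi\le 2\pi(d^2-1).$$

The constant is sharp for ideal ancillas. Arbitrarily noisy ancillas still approach $2\pi d(d-1)$, provided both phase quadratures survive. For a probe qubit and ideal ancillas we identify all maximal sensitivity profiles. The best flat profile is $\mathcal F_\phi=9$, and $\mathcal F_\phi=4$ can be approached at any such noise level, although each ancilla carries at most 1. For larger probes, the sensitivity that can be guaranteed at every phase grows as $d^4$. A classical $d$-state probe fed with noisy ancillas reaches at most order $d$.

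## 1. Introduction

Many quantum protocols store their result in a relative phase, and the quantum Fisher information (QFI) measures how well that phase survives noise. Mousavigharalari and Türkpençe [1] proposed to read this information from the steady state of a collision model [2]. Their ancillas are prepared by a noisy $H\varphi H$ circuit and interact with a probe qubit through a weak exchange coupling. They report a closed-form QFI for the probe, which is close to 1 when the noise is weak. This leaves open how much phase information a steady state can hold, and which interaction stores the most.

Related optimization problems are understood in other settings. Collisional thermometry measures the outgoing ancillas [3]. Optimal precision bounds are known for Gibbs states and diagonal ensembles [4,5]. For classical systems, the number of states limits hypothesis testing [6], estimation [7] and steady-state response [8].

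The closest earlier work is that of Aaronson and Drucker [9] on quantum automata that read a biased coin. They showed that one qubit can respond to an arbitrarily small change of the bias, so no pointwise size limit should be expected. They also showed that the acceptance probability is a rational function of bounded degree, which limits how often it can oscillate. Kindler and O'Donnell [10] proved that the long-time response is continuous. These works do not bound the QFI or determine sharp constants.

Here we find the exact size limit for the collision model. The QFI can be arbitrarily large at one phase, but the integral of its square root has a fixed budget. Our upper bound combines the rational-function idea of [9] with a QFI analogue of Spijker's lemma [11,12] and of Bernstein's inequality for rational functions [13]. Our constructions use coherent population trapping [14], Fano interference [15] and dephasing-assisted hopping [16]. These mechanisms are well known. To our knowledge, the sum rule, its saturation, the classification of qubit profiles and the worst-case $d^4$ law are new.

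Section 2 introduces the figures of merit, and Section 3 defines the model. Section 4 presents the results. Sections 5 and 6 discuss their implications and conclude. The proofs are in the appendices.

## 2. Preliminaries

A measurement with outcome probabilities $p_j(\phi)$ has Fisher information $\sum_{p_j>0}(\partial_\phi p_j)^2/p_j$. The QFI $\mathcal F_\phi$ is the maximum of this quantity over measurements [17]. With $\nu$ repetitions, an unbiased estimator has variance at least $1/(\nu\mathcal F_\phi)$.

We use two figures of merit. One is the worst-case sensitivity $\min_\phi\mathcal F_\phi$. The other is the statistical length

$$\mathcal S=\int_0^{2\pi}\sqrt{\mathcal F_\phi}\,d\phi ,$$

which counts locally distinguishable phase steps [18] and also bounds mutual information [19].

For points $a_1,\dots,a_N$ in the open unit disc, define the *Poisson profile of order $N$*,

$$\Pi(\phi)=\sum_{k=1}^N\frac{1-|a_k|^2}{|e^{i\phi}-a_k|^2}.\tag{1}$$

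Each term integrates to $2\pi$. If all $a_k=0$, the profile is flat and equals $N$.

We write $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. Convergence in $C^1(T)$ means uniform convergence on a set $T$ of phases, together with the first $\phi$-derivative.

## 3. Model and system dynamics

### 3.1 Ancilla preparation

A circuit that uses the phase gate once, with any $\phi$-independent noise, produces a state

$$\rho_R(\phi)=R_0+R_c\cos\phi+R_s\sin\phi .\tag{2}$$

We call the ancilla *non-degenerate* if $R_c$ and $R_s$ are linearly independent. We call it *ideal* if, up to a fixed unitary, it is the pure state $(|0\rangle+e^{i\phi}|1\rangle)/\sqrt2$.

The ancilla of [1] has the Bloch vector

$$b_x=0,\qquad b_y=-e^{-t_p/T_2}\sin\phi,\qquad b_z=(1+\cos\phi)e^{-t_p/T_1}-1 .\tag{3}$$

It is non-degenerate for every finite preparation time $t_p$, and ideal for $t_p=0$. Its own QFI is at most 1.

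### 3.2 Repeated interactions

The probe has $d\ge2$ levels. A *collision* is any channel $\mathcal C$ from probe and ancilla to the probe that depends neither on $\phi$ nor on the step number. It induces the map

$$\Lambda_\phi(\rho)=\mathcal C\big(\rho\otimes\rho_R(\phi)\big).$$

Throughout, we require $\Lambda_\phi$ to have a unique fixed state $\rho_S(\phi)$ for every $\phi$. The symbols $\mathcal F_\phi$ and $\mathcal S$ refer to this state. The definition covers all coupling strengths and any Markovian noise on the probe.

The exchange model of [1] is a special case, but its reported steady state needs a correction. With $\zeta=g\tau$, the master equation of [1] gives

$$\dot r_x=\zeta b_yr_z-\tfrac12\zeta^2r_x,\qquad \dot r_z=-\zeta b_yr_x-\zeta^2(r_z-b_z).$$

The stationary solution is

$$(r_x,r_z)=\frac{(2\zeta b_yb_z,\ \zeta^2b_z)}{\zeta^2+2b_y^2},$$

whereas [1] has $r_z=b_z$. For ideal ancillas at $\phi=\pi/2$, the QFI is therefore $\zeta^2+O(\zeta^4)$ instead of $1+\zeta^2$. Nothing below depends on either expression.

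### 3.3 Effective master equations

Our constructions start from generators

$$\mathcal L_\phi=-i[H(\phi),\cdot\,]+\mathcal D_\phi,\qquad H(\phi)=H_0+H_c\cos\phi+H_s\sin\phi .\tag{4}$$

The following two lemmas are versions of the standard continuous-time [2] and secular limits. Appendix A proves them in the form we need.

**Lemma 1.** *Assume one of the following:*

*(a) the ancilla is non-degenerate, and the Lindblad dissipator $\mathcal D_\phi$ does not depend on $\phi$;*

*(b) the ancilla is ideal, and $\mathcal D_\phi=\mathcal D[L_0+e^{i\phi}L_1]$.*

*Suppose that $\mathcal L_\phi$ has a unique stationary state for every $\phi$ in a compact set $T$. Then there are collisions whose steady states have full rank and converge to it in $C^1(T)$.*

**Lemma 2.** *Let $H(\phi)$ and $L(\phi)$ be smooth. On a compact set $T$, suppose that $H(\phi)$ has a simple spectrum, with eigenvectors $|\tilde j\rangle$. Suppose also that the Markov chain with rates $w_{j\to k}=|\langle\tilde k|L|\tilde j\rangle|^2$ has a unique stationary distribution $p$ there. Then, for large $\Omega$, the generator $-i\Omega[H,\cdot\,]+\mathcal D[L]$ has a unique stationary state on $T$. As $\Omega\to\infty$, it converges in $C^1(T)$ to $\sum_jp_j|\tilde j\rangle\langle\tilde j|$.*

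Lemma 1(a) explains why ancilla noise costs so little. A coupling to suitably rescaled ancilla observables produces any Hamiltonian of the form (4) on average. The fluctuations of the ancilla enter only at second order in the collision time.

## 4. Analytical results

### 4.1 Upper bound on the quantum Fisher information

**Theorem 1.** *For every ancilla of the form (2) and every collision, there is a Poisson profile $\Pi$ of order $d^2-1$ such that $\sqrt{\mathcal F_\phi}\le\Pi(\phi)$ for all $\phi$. Consequently,*

$$\mathcal S\le2\pi(d^2-1),\qquad \min_\phi\mathcal F_\phi\le(d^2-1)^2.\tag{5}$$

*For every $f>0$, the phases with $\mathcal F_\phi\ge f$ form a set of measure at most $2\pi(d^2-1)/\sqrt f$.*

Each of the $d^2-1$ real parameters of the probe state thus contributes at most $2\pi$ to the length. The proof is in Appendix B.

### 4.2 Saturation by dark resonances

**Theorem 2.** *For ideal ancillas and every $d\ge2$,*

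$$\sup_{\mathcal C}\mathcal S=2\pi(d^2-1).$$

*For every non-degenerate ancilla,*

$$2\pi d(d-1)\le\sup_{\mathcal C}\mathcal S\le2\pi(d^2-1).$$

Ancilla noise of any strength therefore leaves at least the fraction $d/(d+1)$ of the optimum.

The construction in Appendix C uses a diagonal Hamiltonian and one jump operator of rank one. At most phases the probe stays close to $|0\rangle$. When two levels cross, one superposition of them stops decaying and traps the whole population. The passage into this dark state and back has length almost $2\pi$. Every pair of levels crosses twice, which gives $d(d-1)$ resonances. An ideal ancilla can also switch off the decay of individual levels, which supplies the remaining $d-1$.

The smaller constant is also sharp in a natural class. Among master equations (4) with a $\phi$-independent dissipator and a unique stationary state at every phase, the supremum of $\mathcal S$ is exactly $2\pi d(d-1)$ (Appendices B and C).

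### 4.3 Sensitivity profiles of a probe qubit

For $d=2$, the setting of [1], the budget can be distributed in any way that Theorem 1 allows.

**Theorem 3.** *Let $d=2$. Take $N=3$ for an ideal ancilla, or $N=2$ for any non-degenerate ancilla. For every Poisson profile $\Pi$ of order $N$ and every $\delta>0$, there is a collision for which measuring $\sigma_z$ gives Fisher information at least $\Pi(\phi)^2-\delta$, outside a set of phases of measure less than $\delta$.*

For ideal ancillas, Theorems 1 and 3 give a complete classification. Every achievable $\sqrt{\mathcal F_\phi}$ lies below a Poisson profile of order three, and every such profile can be approached.

In particular, the flat profile gives $\mathcal F_\phi\ge9-\delta$ on all but an arbitrarily small set. By Theorem 1, no constant above 9 has this property. For the noisy ancilla (3), the value 4 can be approached for all finite positive $t_p$, $T_1$ and $T_2$. Appendix D gives the couplings.

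### 4.4 Sensitivity at every phase

The resonances of Theorem 2 are narrow, and Theorem 3 excludes a small set of phases. The next result has neither restriction.

**Theorem 4.** *For every non-degenerate ancilla and every $d\ge4$,*

$$\frac{(d^2-9)^2}{108}\ \le\ \sup_{\mathcal C}\ \min_\phi\mathcal F_\phi\ \le\ (d^2-1)^2 .$$

*The lower bound is approached with one fixed three-outcome measurement.*

Appendix E arranges order $d^2$ level crossings in three equally spaced combs. The combs produce three sinusoidal fringes, shifted so that their turning points never coincide.

### 4.5 Comparison with a classical probe

A classical probe has $d$ states and moves from $j$ to $k$ with probability $\mathrm{Tr}[M_{jk}\rho_R(\phi)]$. The measurement $\{M_{jk}\}_k$ is arbitrary and may depend on the current state $j$.

**Proposition 5.** *Suppose that $\rho_R(\phi)$ has full rank on a closed interval $I$ of positive length. Then every classical probe satisfies $\int_I\mathcal F_\phi\,d\phi\le C(d-1)$, where $C$ depends only on the ancilla and on $I$. Hence $\min_\phi\mathcal F_\phi=O(d)$.*

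The proof is in Appendix F. The hypothesis holds for the ancilla (3) on any closed interval that avoids $\phi=\pi$, provided $t_p>0$ and $T_2\le2T_1<\infty$.

Coherence in the probe therefore raises the worst-case sensitivity from at most order $d$ to order $d^4$. The limiting states in Appendices D and E are diagonal. The advantage comes from coherence during the dynamics, and the readout does not need it.

## 5. Implications and Outlook

The sum rule is a trade-off between sensitivity and range. A probe that keeps $\mathcal F_\phi\ge f$ over a phase window of width $W$ must satisfy

$$d^2\ge1+\frac{W\sqrt f}{2\pi}.$$

The QFI of a probe also need not resemble that of the ancillas. By Theorem 3, one ancilla stream produces very different profiles under different couplings. A diagnostic of the kind proposed in [1] must therefore account for the interaction.

The gain is paid for in time. Starting from a $\phi$-independent state, $n$ collisions give at most $n$ times the QFI of one ancilla. Our constructions use weak collisions and separated time scales, and we give no upper bound on their relaxation times. They also assume that the probe suffers no uncontrolled noise, while Theorem 1 holds with such noise. As with other multi-fringe signals, the QFI describes local estimation, and a coarse phase estimate is needed to select the fringe.

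Two constants remain open. One is the exact optimal length at a given nonzero noise level. The other is the coefficient of $d^4$ in Theorem 4, which lies between $1/108$ and 1.

## 6. Conclusions

We have optimized the steady-state phase sensitivity of a repeated-interaction probe over all interactions. The statistical length is at most $2\pi(d^2-1)$. Dark resonances approach this value for ideal ancillas and retain at least the fraction $d/(d+1)$ of it under any non-degenerate noise. A probe qubit can hold nine times the QFI of an ideal ancilla at nearly all phases, and this factor is optimal. The worst-case sensitivity of larger probes grows as the fourth power of their dimension.

## Appendix A. Realization of the master equations

We use two elementary facts.

*Uniqueness.* If a channel fixes a Hermitian matrix, it also fixes its positive and negative parts. A unique fixed state therefore makes $\Lambda-\mathrm{id}$ invertible on traceless Hermitian matrices. The same holds for a generator with a unique stationary state.

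*Regular perturbation.* Suppose that a square linear system is smooth in $(\lambda,\phi)$ and invertible at $\lambda=0$ for all $\phi$ in a compact set $T$. Then it is invertible on $T$ for small $\lambda$, and its solution converges in $C^1(T)$ as $\lambda\to0$. In stationary equations, we always replace one redundant equation by the normalization.

**Proof of Lemma 1.** The matrices $R_c,R_s$ are traceless and $\mathrm{Tr}R_0=1$, so all three are linearly independent. Hence there are observables with $\mathrm{Tr}[X_c\rho_R]=\cos\phi$ and $\mathrm{Tr}[X_s\rho_R]=\sin\phi$. First apply the unitary

$$\exp[-i\tau(H_0\otimes\mathbb 1+H_c\otimes X_c+H_s\otimes X_s)].$$

In case (a), discard the ancilla and apply $e^{\tau\mathcal D_\phi}$, which does not depend on $\phi$.

In case (b), apply instead the channel with Kraus operators

$$K=\sqrt{2\tau}\,\big(L_0\otimes\langle0|+L_1\otimes\langle1|\big),\qquad K_i=(\mathbb 1\otimes\langle i|)\sqrt{\mathbb 1-K^\dagger K}\quad(i=0,1),$$

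for small $\tau$. On an ideal ancilla, $K$ acts as $\sqrt\tau(L_0+e^{i\phi}L_1)$.

In both cases, finish by resetting the probe to $\mathbb 1/d$ with probability $\tau^2$. The map $\Lambda_\phi$ is then a strict contraction, with a unique fixed state of full rank at every phase. Expansion gives

$$(\Lambda_\phi-\mathrm{id})/\tau=\mathcal L_\phi+O(\tau),$$

and the left side is smooth in $(\tau,\phi)$. Regular perturbation proves the lemma. ∎

**Proof of Lemma 2.** In the eigenbasis of $H$, write $\rho=\mathrm{diag}(p)+C/\Omega$ with $C$ off-diagonal. The stationary equations are smooth in $(1/\Omega,\phi)$. At $1/\Omega=0$, their diagonal part is the stated Markov chain and determines $p$. Their off-diagonal part then determines $C$, because the spectrum is simple. Regular perturbation applies. ∎

## Appendix B. Proof of Theorem 1

**Rational form.** Put $D=d^2-1$ and $\rho_S=\mathbb 1/d+X$. Then

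$$(\mathrm{id}-\Lambda_\phi)X=\Lambda_\phi(\mathbb 1/d)-\mathbb 1/d$$

is an invertible real $D\times D$ system. Its entries are trigonometric polynomials of degree at most one. Cramer's rule gives $\rho_S=P(\phi)/q(\phi)$, where $P$ and $q$ have degree at most $D$. The determinant $q$ never vanishes, so we may take $q>0$ and $P\ge0$.

The Fejér–Riesz theorem states that a nonnegative trigonometric polynomial of degree at most $D$ equals $|w(e^{i\phi})|^2$ for a polynomial $w$ of degree at most $D$. If it is strictly positive, $w$ can be chosen without zeros in the closed unit disc. Thus $q=|w|^2$ with

$$w(z)=c\prod_{k=1}^D(1-\bar a_kz),\qquad|a_k|<1.$$

Let $\Pi$ be the profile (1) of these points.

**Amplitudes.** Fix a measurement $\{E_j\}$. The same theorem gives $\mathrm{Tr}[E_jP]=|w_j|^2$ with $\deg w_j\le D$. The vector $f=(w_j/w)_j$ is analytic near the closed disc. On the circle, $p_j=|f_j|^2$ and $\|f\|=1$.

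Fix $z_0=e^{i\phi}$ and set $h=\langle f(z_0),z_0f'(z_0)\rangle$. This number is real because $\|f\|$ is constant on the circle. Where $f_j\ne0$, we have $\big|\partial_\phi|f_j|\big|\le|\partial_\phi f_j-ihf_j|$. The Fisher information $F$ of the measurement therefore satisfies

$$F\le4\|\partial_\phi f-ihf\|^2=4\big(\|f'(z_0)\|^2-h^2\big).\tag{B1}$$

**A bound on the derivative.** Define

$$g(z)=\frac{f(z)-f(z_0)}{z-z_0},\qquad u(z)=\langle f(z_0),f(z)\rangle,$$

and let an overline on an expression denote its mean over the unit circle. Poisson's formula gives, for $0<r<1$,

$$\frac{1-\mathrm{Re}\,u(rz_0)}{1-r^2}=\overline{\left(\frac{1-\mathrm{Re}\,u(z)}{|z-rz_0|^2}\right)}.$$

On the circle, $2(1-\mathrm{Re}\,u)=\|f-f(z_0)\|^2$ and $|z-rz_0|^2\ge r|z-z_0|^2$. Letting $r\to1$ and using dominated convergence, we obtain $h=\overline{\|g\|^2}$.

Each component of $g$ is a polynomial of degree less than $D$ divided by $w$. This $D$-dimensional space has the standard Takenaka–Malmquist orthonormal basis

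$$e_k(z)=\frac{\sqrt{1-|a_k|^2}}{1-\bar a_kz}\prod_{j<k}\frac{z-a_j}{1-\bar a_jz},\qquad k=1,\dots,D.$$

Since $\sum_k|e_k(z_0)|^2=\Pi(\phi)$, the Cauchy–Schwarz inequality gives

$$\|f'(z_0)\|^2=\|g(z_0)\|^2\le\Pi(\phi)\,h.$$

Substituting in (B1) yields $F\le4h(\Pi-h)\le\Pi^2$. The profile does not depend on the measurement, so $\mathcal F_\phi\le\Pi^2$. The remaining claims follow from $\int_0^{2\pi}\Pi\,d\phi=2\pi D$. ∎

**Phase entering only through the Hamiltonian.** For a generator (4) with a fixed dissipator, Cramer's determinants are minors of the matrix of $\mathcal L_\phi$. The coefficients of $e^{\pm i\phi}$ in this matrix are commutator maps. Their rank is at most $d^2-d$, because every $d\times d$ matrix has a commutant of dimension at least $d$. The minors therefore have degree at most $d(d-1)$, and the proof above gives $\mathcal S\le2\pi d(d-1)$.

## Appendix C. Proof of Theorem 2

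The upper bounds follow from Theorem 1. For the lower bounds, take

$$H=\sum_{j=0}^{d-1}\cos(\phi-2^{-j})\,|j\rangle\langle j| .$$

Levels $j$ and $k$ cross exactly at $(2^{-j}+2^{-k})/2$ and at this phase plus $\pi$. These $d(d-1)$ phases are distinct and lie outside the interval $(1,2)$.

For a general non-degenerate ancilla, set $g_k=1$. For an ideal ancilla, choose distinct $\phi_1,\dots,\phi_{d-1}\in(1,2)$ and set $g_k=1-e^{i(\phi-\phi_k)}$. Use the generator $-i\Omega[H,\cdot\,]+\mathcal D[L]$ with $L=|t\rangle\langle\ell|$, where

$$|t\rangle=|0\rangle+\epsilon^2\sum_{k\ge1}t_k|k\rangle,\qquad \langle\ell|=\langle0|+\epsilon\sum_{k\ge1}g_k\langle k| .$$

Choose $t_k>0$ so that $g_kt_j\ne g_jt_k$ at both crossings of every pair $j,k\ge1$. This excludes only finitely many hyperplanes. The generator has the form required by Lemma 1.

Call the crossings *special*, together with the phases $\phi_k$ in the ideal case. Their number $n$ is $d(d-1)$ or $d^2-1$, respectively.

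**Special phases.** At each special phase, $H$ has exactly one eigenvector $|\eta\rangle$ with $\langle\ell|\eta\rangle=0$, up to a scalar:

| Phase | $\lvert\eta\rangle$ | $\langle t\vert\eta\rangle$ |
|---|---|---|
| crossing of $0$ and $k$ | $\lvert k\rangle-\epsilon g_k\lvert0\rangle$ | $\epsilon^2t_k-\epsilon g_k$ |
| crossing of $j,k\ge1$ | $g_k\lvert j\rangle-g_j\lvert k\rangle$ | $\epsilon^2(g_kt_j-g_jt_k)$ |
| $\phi_k$ | $\lvert k\rangle$ | $\epsilon^2t_k$ |

For small $\epsilon>0$, the last column is nonzero. If $\rho$ is a stationary state, then

$$0=\langle\eta|\mathcal L\rho|\eta\rangle=\langle\ell|\rho|\ell\rangle\,|\langle t|\eta\rangle|^2 .$$

Hence $\rho|\ell\rangle=0$, and stationarity reduces to $[H,\rho]=0$. The support of $\rho$ is then spanned by eigenvectors of $H$ orthogonal to $|\ell\rangle$. So $\rho\propto|\eta\rangle\langle\eta|$ is the unique stationary state for every $\Omega>0$. Its population $p=\langle0|\rho|0\rangle$ is $O(\epsilon^2)$.

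**Intermediate phases.** Fix one phase between each two consecutive special phases on the circle. There Lemma 2 applies, with positive rates $w_{j\to k}=|\langle k|t\rangle|^2|\langle\ell|j\rangle|^2$. Their stationary distribution is proportional to $|\langle j|t\rangle|^2/|\langle\ell|j\rangle|^2$. This weight is 1 for $j=0$ and $\epsilon^2t_j^2/|g_j|^2$ otherwise. For sufficiently large $\Omega$, we therefore have $p=1-O(\epsilon^2)$.

**Length.** Apply Lemma 1 with $T$ equal to these $2n$ phases. We obtain a collision for which $p$ alternates between $O(\epsilon^2)$ and $1-O(\epsilon^2)$ along $T$. Measuring $|0\rangle\langle0|$ shows that

$$\sqrt{\mathcal F_\phi}\ge|\partial_\phi\,2\arcsin\sqrt p\,|.$$

Each of the $2n$ arcs contributes at least $\pi-O(\epsilon)$ to $\mathcal S$. Letting $\epsilon\to0$ gives $\sup\mathcal S\ge2\pi n$. ∎

For the master-equation statement in Section 4.2, take $g_k=1$ and replace the use of Lemma 1 by an arbitrarily weak depolarizing term.

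## Appendix D. Proof of Theorem 3

Given the points $a_k$ of $\Pi$, define real functions $u,v$ by

$$u+iv=e^{iN\phi/2}\prod_{k=1}^N(1-a_ke^{-i\phi})=\sqrt{u^2+v^2}\;e^{i\chi(\phi)} .$$

This expression never vanishes, and differentiating its argument gives $2\partial_\phi\chi=\Pi$. Thus $\chi$ increases strictly, by $N\pi$ over one period. Each of $u$, $v$ and $u-v$ has exactly $N$ zeros in $[0,2\pi)$.

Let $\mathcal T_m$ be the space of real functions $f$ for which $e^{im\phi/2}f$ is a polynomial of degree at most $m$ in $e^{i\phi}$. Then $u,v\in\mathcal T_N$. We first find $\Delta,h\in\mathcal T_2$ and $l,\alpha,\beta\in\mathcal T_{N-2}$ such that

$$v=\alpha\Delta+lh,\qquad u=\beta\Delta+lh.\tag{D1}$$

For $N=2$, take $\Delta=u-v$, $h=v$, $l=\beta=1$ and $\alpha=0$.

For $N=3$, let $\phi_1,\phi_2$ be two zeros of $u-v$, and take

$$\Delta=\sin\tfrac{\phi-\phi_1}{2}\,\sin\tfrac{\phi-\phi_2}{2},\qquad h=1 .$$

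Choose $l\in\mathcal T_1=\mathrm{span}\{\cos\frac\phi2,\sin\frac\phi2\}$ to agree with $v$ at $\phi_1$ and $\phi_2$. Both $v-l$ and $u-l$ vanish at these phases. Polynomial division by $\Delta$ gives $\alpha,\beta\in\mathcal T_1$.

Now set

$$H=\tfrac12\Delta\sigma_z-\epsilon h\sigma_x,\qquad L=e^{i(N-2)\phi/2}\Big(\frac l\epsilon|0\rangle\langle0|+\alpha|1\rangle\langle0|+\beta|0\rangle\langle1|\Big).$$

For $N=2$, the operator $L$ is constant. For $N=3$, it has the form $L_0+e^{i\phi}L_1$.

Let $T$ be a compact set that avoids the zeros of $\Delta uv$ and whose complement has measure less than $\delta$. On $T$, the eigenvectors of $H$ are

$$|\tilde0\rangle=\cos\vartheta|0\rangle-\sin\vartheta|1\rangle,\qquad|\tilde1\rangle=\sin\vartheta|0\rangle+\cos\vartheta|1\rangle,$$

where $\vartheta=\frac12\arctan(2\epsilon h/\Delta)$. As $\epsilon\to0$, Eq. (D1) gives the following limits in $C^1(T)$:

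$$w_{0\to1}=\Big(\frac{l\sin2\vartheta}{2\epsilon}+\alpha\cos^2\vartheta-\beta\sin^2\vartheta\Big)^2\to\frac{v^2}{\Delta^2},$$

$$w_{1\to0}=\Big(\frac{l\sin2\vartheta}{2\epsilon}+\beta\cos^2\vartheta-\alpha\sin^2\vartheta\Big)^2\to\frac{u^2}{\Delta^2}.$$

Choose $\epsilon$ small, then $\Omega$ large in Lemma 2, and then $\tau$ small in Lemma 1. The population $\langle0|\rho_S|0\rangle$ becomes arbitrarily close in $C^1(T)$ to

$$\frac{u^2}{u^2+v^2}=\cos^2\chi .$$

This function stays away from 0 and 1 on $T$. The Fisher information of $\sigma_z$ therefore converges uniformly on $T$ to $4(\partial_\phi\chi)^2=\Pi^2$. ∎

## Appendix E. Proof of Theorem 4

The upper bound is (5). For the lower bound, let $b$ be an integer nearest to $d/6$, and put $a=d-3b$ and $M=ab$. Then $a,b\ge1$ and

$$M=\frac{d^2}{12}-3\Big(b-\frac d6\Big)^2\ge\frac{d^2-9}{12}.$$

**Levels.** There are $a$ hub levels $j=0,\dots,a-1$. There are also three outer classes $k=0,1,2$, each with $b$ levels $(k,m)$, $m=0,\dots,b-1$. Assign the distinct angles

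$$\theta_j=\frac{2\pi j}{M},\qquad\theta_{(k,m)}=\frac{2\pi(ma+s_k)}{M},\qquad s_k=\frac{2k+1}{6}.$$

Give level $x$ the energy $E_x=\cos(\phi-\theta_x)$. With $c_{xy}=|e^{i\theta_x}-e^{i\theta_y}|$, we have

$$|E_x-E_y|=c_{xy}\Big|\sin\Big(\phi-\frac{\theta_x+\theta_y}{2}\Big)\Big| .$$

**Generator.** Fix $\gamma=\sinh(\mu/2)$ with $\mu>0$, and introduce small parameters $\kappa,\lambda>0$. We add three $\phi$-independent terms to the diagonal Hamiltonian.

1. Dephasing of $|x\rangle\langle y|$ at rate $\Gamma_{xy}=\gamma c_{xy}$. By Schoenberg's theorem [20], the square root of a Euclidean distance is again Euclidean. Thus $\Gamma_{xy}=\frac12\|n_x-n_y\|^2$ for some real vectors $n_x$. The jump operators $\sum_x(n_x)_i|x\rangle\langle x|$ produce these rates.
2. A Hamiltonian $\lambda V$, where $V_{xy}=\sqrt{\kappa c_{xy}/(2\gamma)}$ between hub and outer levels and $V_{xy}=0$ otherwise.
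3. Incoherent jumps $|y\rangle\langle x|$ with classical generator $\lambda^2J$. Under $J$, a hub level moves at unit rate to a uniformly chosen outer level. An outer level moves at unit rate to a uniformly chosen level of its own class.

**The limit $\lambda\to0$.** Write $\rho=\mathrm{diag}(p)+\lambda C$ with $C$ off-diagonal. Divide the off-diagonal stationary equations by $\lambda$ and the diagonal ones by $\lambda^2$. The resulting system is polynomial in $\lambda$. At $\lambda=0$ it gives

$$C_{xy}=\frac{-iV_{xy}(p_y-p_x)}{\Gamma_{xy}+i(E_x-E_y)},\qquad(J+\kappa G)p=0 .$$

Here $\kappa G$ describes symmetric hopping between hub and outer levels, at rates

$$\frac{2V_{xy}^2\Gamma_{xy}}{\Gamma_{xy}^2+(E_x-E_y)^2}=\frac{2\kappa}{\cosh\mu-\cos(2\phi-\theta_x-\theta_y)} .\tag{E1}$$

These rates are positive, so the chain is irreducible at every phase. Regular perturbation gives $C^1$ convergence on the whole circle.

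Let $\kappa W_k$ be the sum of (E1) over the hub and class $k$. The integers $j+ma$ run once through $0,\dots,M-1$. Take the logarithmic $\mu$-derivative of the identity

$$\prod_{n=0}^{M-1}\Big[\cosh\mu-\cos\Big(y-\frac{2\pi n}M\Big)\Big]=2^{1-M}(\cosh M\mu-\cos My).$$

This gives

$$W_k=\frac{2M\sinh M\mu}{\sinh\mu\,(\cosh M\mu-\cos y_k)},\qquad y_k=2M\phi-2\pi s_k .$$

**The limit $\kappa\to0$.** The kernel of $J$ is spanned by the uniform distributions $u_k$ on the three classes, and it is complementary to the range of $J$. Write $p=\sum_kP_ku_k+\kappa\xi$ with $\xi$ in that range. The stationary equation becomes

$$J\xi+G\sum_kP_ku_k+\kappa G\xi=0 .$$

The left kernel of $J$ is spanned by three vectors. The $k$th equals 1 on class $k$, $1/3$ on the hub and 0 elsewhere. Applying them at $\kappa=0$ gives

$$P_kW_k=\tfrac13\sum_lP_lW_l .$$

Together with normalization, this determines the $P_k$ uniquely, and then $\xi$. Regular perturbation again gives $C^1$ convergence on the whole circle. The hub population tends to zero. The class populations tend to

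$$P_k=\tfrac13(1-v\cos y_k),\qquad v=1/\cosh M\mu ,$$

where we used $\sum_k\cos y_k=0$.

**Fisher information.** Measure the class, counting the hub as part of class 0. The limiting probabilities are strictly positive, and their Fisher information is

$$\frac{4M^2}{3}\sum_k\frac{v^2\sin^2y_k}{1-v\cos y_k}=4M^2\Big[1-\frac{1-v^2}{3}\sum_k\frac1{1-v\cos y_k}\Big].$$

The angles $y_k$ are spaced by $2\pi/3$, so at most one has $\cos y_k>1/2$. The last sum is therefore at most $4+1/(1-v)$. At every phase, the Fisher information is at least

$$4M^2\Big[1-\frac{1+v}{3}-\frac{4(1-v^2)}3\Big],$$

which tends to $4M^2/3$ as $\mu\to0$.

Choose $\mu$, then $\kappa$, then $\lambda$ sufficiently small, and apply Lemma 1(a) on the whole circle. This gives

$$\sup_{\mathcal C}\min_\phi\mathcal F_\phi\ge\frac{4M^2}{3}\ge\frac{(d^2-9)^2}{108}.\qquad∎$$

## Appendix F. Proof of Proposition 5

Since $\rho_R$ has full rank on $I$, there is a constant $c$ such that $-c\rho_R\le\partial_\phi^m\rho_R\le c\rho_R$ there, for $m=1,2$. Every transition probability $w$ with $M_{jk}\ne0$ is therefore positive on $I$ and satisfies

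$$|\partial_\phi\ln w|\le c,\qquad-\partial_\phi^2\ln w\le c^2+c .$$

As in [7,8], we use the Markov chain tree theorem [21]. Give each spanning tree directed toward a root the weight $t$, equal to the product of its $d-1$ transition probabilities. Let $Z$ be the total weight. The theorem states that the stationary distribution is the distribution of the root of a tree drawn with probability $t/Z$.

Keeping only the root cannot increase the Fisher information, so

$$\mathcal F_\phi\le\mathrm{Var}(\partial_\phi\ln t)=\partial_\phi^2\ln Z-\mathbb E[\partial_\phi^2\ln t].$$

Integrating over $I$ and using $|\partial_\phi\ln Z|\le(d-1)c$, we obtain

$$\int_I\mathcal F_\phi\,d\phi\le(d-1)\big[2c+(c^2+c)|I|\big].\qquad∎$$

## References

1. S. E. Mousavigharalari and D. Türkpençe, *Characterizing phase fragility via algorithmically prepared ancillas in repeated-interaction models*, arXiv:2509.16752.
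2. F. Ciccarello, S. Lorenzo, V. Giovannetti and G. M. Palma, Phys. Rep. **954**, 1 (2022).
3. S. Seah et al., *Collisional quantum thermometry*, arXiv:1904.12551.
4. P. Abiuso, P. Sekatski, J. Calsamiglia and M. Perarnau-Llobet, *Fundamental limits of metrology at thermal equilibrium*, arXiv:2402.06582.
5. R. Puig et al., *From dynamical to steady-state many-body metrology*, arXiv:2412.02754.
6. M. E. Hellman and T. M. Cover, Ann. Math. Stat. **41**, 765 (1970).
7. F. T. Leighton and R. L. Rivest, IEEE Trans. Inf. Theory **32**, 733 (1986).
8. J. A. Owen and J. M. Horowitz, *Size limits sensitivity in all kinetic schemes*, arXiv:2112.07777.
9. S. Aaronson and A. Drucker, *Advice coins for classical and quantum computation*, arXiv:1101.5355.
10. G. Kindler and R. O'Donnell, *Quantum automata cannot detect biased coins, even in the limit*, arXiv:1610.03543.
11. M. N. Spijker, BIT **31**, 551 (1991).
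12. E. Wegert and L. N. Trefethen, Amer. Math. Monthly **101**, 132 (1994).
13. P. Borwein and T. Erdélyi, Mathematika **43**, 413 (1996).
14. E. Arimondo, Prog. Opt. **35**, 257 (1996).
15. U. Fano, Phys. Rev. **124**, 1866 (1961).
16. H. Haken and G. Strobl, Z. Phys. **262**, 135 (1973).
17. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
18. W. K. Wootters, Phys. Rev. D **23**, 357 (1981).
19. W. Górecki, X. Lu, C. Macchiavello and L. Maccone, *Mutual information bounded by Fisher information*, arXiv:2403.10248.
20. I. J. Schoenberg, Trans. Amer. Math. Soc. **44**, 522 (1938).
21. V. Anantharam and P. Tsoucas, Stat. Probab. Lett. **8**, 189 (1989).
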